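\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corol}[lemma]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof}\quad}{\hfill$\Box$\bigskip}
\newcommand{\id}{{\rm id}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Alt}{{\rm Alt}\,}
\newcommand{\CC}{{\cal C}}
\newcommand{\CZ}{{\cal Z}}
\newcommand{\CM}{{\cal M}}
\newcommand{\CK}{{\cal K}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fe}{{\mathfrak e}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fj}{{\mathfrak j}}
\newcommand{\fl}{{\mathfrak l}}

\begin{document}

\begin{center}
{\LARGE QUANTUM DOUBLES OF QUASI-HOPF ALGEBRAS\\[4pt] OF INFINITE RANK}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
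\end{center}

\begin{quote}
\noindent{\bf Abstract}
We construct the quantum double of a quasi-Hopf algebra $H$ over $k[[\hbar]]$ whose reduction modulo $\hbar$ is a cocentral extension of an enveloping algebra $U\fg$, $\dim\fg<\infty$, by a finite-dimensional quasi-Hopf algebra $F$. One congruence for the associator is necessary and sufficient. The case $\fg=0$ is Majid's theorem, and the case $F=k$ covers Drinfeld's quasi-Hopf quantized enveloping algebras. In the latter case we also determine which algebras arise. For $k$ algebraically closed of characteristic zero, a quasitriangular quasi-Hopf quantized enveloping algebra is a double, up to twisting, if and only if it is factorizable and its Lie algebra has even dimension. As an example we compute the double of $(U\fg,\phi_{KZ})$.

\medskip
\noindent Keywords: quantum double -- quasi-Hopf algebra -- centre -- Manin pair -- associator -- reconstruction.
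\end{quote}

\section{Introduction}

Drinfeld's quantum double \cite{Dr1} exists in two settings: for finite-dimensional Hopf algebras, and for quantized universal enveloping (QUE) algebras over $k[[\hbar]]$. Majid \cite{Ma} carried the first over to quasi-Hopf algebras. He showed that a finite-dimensional quasi-Hopf algebra $H$ lies in a quasitriangular one $D(H)$, of dimension $(\dim H)^2$, whose modules form the double category, or centre, of ${}_H\CM$. Hausser and Nill \cite{HN} gave explicit formulae, including the antipode, and Schauenburg \cite{Sch} gave another construction. Without finiteness the centre can be described by a coring \cite{BCT}, but this does not produce a quasi-Hopf algebra. At the end of \cite{Ma} it is suggested that there is also a double over ${\mathbb C}[[\hbar]]$, and its application to the Knizhnik--Zamolodchikov quasi-Hopf algebra is proposed as a problem. We know of no construction in that setting.

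Here we prove a theorem containing both settings. It concerns quasi-Hopf algebras which, modulo $\hbar$, are extensions of an enveloping algebra by a finite-dimensional quasi-Hopf algebra. Theorem~\ref{main} gives a necessary and sufficient condition for such an $H$ to embed in a double, and describes the double and its modules. The condition is empty in finite rank, and it holds for every quasi-Hopf QUE algebra.

Neither of the existing methods applies directly. Drinfeld's QUE double is obtained by rescaling the algebra $H^*$ by powers of $\hbar$ \cite{Dr1,Ga}, and for us $H^*$ is not associative. Reconstruction from the whole centre does not give a quasi-bialgebra over $k[[\hbar]]$. We therefore reconstruct only an associative algebra $E$, in Section~2, and apply Drinfeld's rescaling to $E$, in Section~3. The main point is a Poincar\'e--Birkhoff--Witt theorem for the result.

In Section~4 we determine the image of the construction for QUE algebras. Over an algebraically closed field the two evident necessary conditions, factorizability and even dimension, are sufficient (Theorem~\ref{image}). This is false for doubles of ordinary Hopf algebras. On the way we show that quantization of finite-dimensional Lie quasi-bialgebras is compatible with doubles, as was known for Lie bialgebras \cite{EK,EG}. The quantization itself is due to Enriquez and Halbout \cite{EH}. Sak\'alo\v s and \v Severa \cite{SS} realised it inside a twist of Drinfeld's quasitriangular algebra, and we use their idea of working over the coalgebra induced from a Lagrangian subalgebra. What we add is that the ambient algebra is the double.

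\subsection*{Preliminaries}

Let $k$ be a field of characteristic zero and $K=k[[\hbar]]$. Modules over $K$ are topologically free and tensor products are $\hbar$-adically completed. We write $V_0=V/\hbar V$, $V^*=\Hom_K(V,K)$, and $\equiv$ for congruence modulo $\hbar$ unless another modulus is given. A linear map is bijective if and only if it is so modulo $\hbar$.

We use the conventions of \cite{Dr2,Ma} and omit summation signs. A quasi-bialgebra has an invertible $\phi\in 1+(\ker\epsilon)^{\otimes3}$ with
\begin{gather*}
(\id\otimes\Delta)\Delta(h)\,\phi=\phi\,(\Delta\otimes\id)\Delta(h),\\
(1\otimes\phi)(\id\otimes\Delta\otimes\id)(\phi)(\phi\otimes1)
=(\id\otimes\id\otimes\Delta)(\phi)(\Delta\otimes\id\otimes\id)(\phi).
\end{gather*}
Write $\phi=\phi^1\otimes\phi^2\otimes\phi^3$ and $\phi^{-1}=\bar\phi^1\otimes\bar\phi^2\otimes\bar\phi^3$. A quasi-Hopf algebra also has a bijective antihomomorphism $S$ and elements $\alpha,\beta$ with
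\begin{gather*}
S(h_1)\alpha h_2=\epsilon(h)\alpha,\qquad h_1\beta S(h_2)=\epsilon(h)\beta,\\
\phi^1\beta S(\phi^2)\alpha\phi^3=1=S(\bar\phi^1)\alpha\bar\phi^2\beta S(\bar\phi^3).
\end{gather*}
In $\phi_{ijk}$ the three legs are put in positions $i,j,k$, and $\Alt\phi=\sum{\rm sgn}(ijk)\phi_{ijk}$. The twist $H^J$ by an invertible counital $J\in H\otimes H$ has coproduct $J\Delta J^{-1}$, and $R$-matrix $J_{21}RJ^{-1}$ in the quasitriangular case.

Let $\CC={}_H\CM$, with associativity constraint $\Phi$, which we often suppress. An object of the centre $\CZ$ is a module $V$ with a half-braiding $\lambda_{V,X}:V\otimes X\to X\otimes V$, natural in $X$. Write $\lambda=\tau L$, where $\tau$ is the flip. The axioms are
\begin{equation}\label{half}
L\Delta(h)=\Delta^{\rm op}(h)L,\quad (\id\otimes\epsilon)L=1,\quad
\phi_{231}\,(\id\otimes\Delta)(L)\,\phi=L_{13}\phi_{213}L_{12},
\end{equation}
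where $(\id\otimes\epsilon)L$ and $(\id\otimes\Delta)L$ denote $L$ for the modules $K$ and $X\otimes Y$. In the same notation the tensor product of $\CZ$ is given by
\begin{equation}\label{tens}
(\Delta\otimes\id)L=\phi_{312}L_{13}\phi_{132}^{-1}L_{23}\phi .
\end{equation}
By \cite[Lemma 2.1]{Ma}, $L$ is determined by $\gamma(v)=\lambda_{V,H}(v\otimes1)$, and hence by the operators $L(f)=(f\otimes\id)\gamma$ on $V$, for $f\in H^*$. Any $L$ obeying (\ref{half}) is invertible. This may be checked modulo $\hbar$, where it is \cite[Proposition 2.2]{Ma}; see also \cite{BCP}.

An {\em $R$-extension} of $H$ is a morphism of quasi-bialgebras $j:H\to A$ together with an element $R\in A\otimes H$ obeying (\ref{half}) and (\ref{tens}). Equivalently, it is a strict monoidal functor ${}_A\CM\to\CZ$ preserving underlying $K$-modules. A {\em quantum double} $D(H)$ is an initial $R$-extension. It is unique up to unique isomorphism, and $D(H^J)=D(H)^J$. If ${}_A\CM\to\CZ$ is an isomorphism then $A$ is initial, so this extends the definition in \cite{Ma}.

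\section{Double category in arbitrary rank}

In this section $H$ is any quasi-Hopf algebra over $K$. We construct the right adjoint of $\CZ\to\CC$. The argument is the one familiar for rigid categories \cite{DS,BV}, and the result is a form of the coring of \cite{BCT}. We give it because our modules have no duals.

For an $H$-bimodule $M$, let $M_\ad$ be $M$ with the action $h\cdot m=h_1mS(h_2)$. For $V\in\CC$, both $V\otimes M$ and $M\otimes V$ are bimodules, with the diagonal left action and the right action on $M$. Put
\[ p=\bar\phi^1\otimes\bar\phi^2\beta S(\bar\phi^3),\qquad q=\phi^1\otimes S^{-1}(\alpha\phi^3)\phi^2, \]
and define $\ev_M:M_\ad\otimes H\to M$ by $\ev_M(m\otimes h)=q^1mS(q^2)h$.

\begin{lemma}\label{adj}
For $V,X\in\CC$, the map $g\mapsto(\id\otimes\ev_M)\Phi(g\otimes\id)$ is a bijection from morphisms $V\to X\otimes M_\ad$ to bimodule maps $V\otimes H\to X\otimes M$. For $X=K$ its inverse sends $G$ to $v\mapsto G(p^1v\otimes p^2)$.
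\end{lemma}
\begin{proof}
We use the standard identities \cite{Dr2,HN}
\begin{align*}
\Delta(h_1)p(1\otimes Sh_2)&=p(h\otimes1),& (1\otimes S^{-1}h_2)q\Delta(h_1)&=(h\otimes1)q,\\
\Delta(q^1)p(1\otimes Sq^2)&=1\otimes1,& (1\otimes S^{-1}p^2)q\Delta(p^1)&=1\otimes1.
\end{align*}
For $X=K$, the first line says that the two maps are well defined, and the second that they are inverse.

In general, $\kappa(x\otimes m)=\bar\phi^1x\otimes\bar\phi^2mS(\bar\phi^3)$ is an isomorphism $X\otimes M_\ad\to(X\otimes M)_\ad$ by quasi-coassociativity. Apply $a\otimes b\otimes c\otimes d\mapsto ax\otimes bmS(c)\alpha d$ to
\[ (\Delta\otimes\id\otimes\id)(\phi)(\phi^{-1}\otimes1)
=(\id\otimes\id\otimes\Delta)(\phi^{-1})(1\otimes\phi)(\id\otimes\Delta\otimes\id)(\phi). \]
The first factor on the right drops out, leaving $\ev_{X\otimes M}(\kappa\otimes\id)=(\id\otimes\ev_M)\Phi$. This reduces the claim to the case $X=K$.
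\end{proof}

Let $E$ be the algebra of natural endomorphisms of the forgetful functor from $\CZ$ to $K$-modules. The elements of $H$ and the $L(f)$ define elements of $E$.

\begin{propos}\label{E}
The functor $\CZ\to\CC$ has a right adjoint $TW=(H\otimes W)_\ad$, with unit $\rho_V(v)=\lambda_{V,H}(p^1v\otimes p^2)$. If $\sigma$ is the counit, there is a bijection $E\cong\Hom_K(H,H)$, $u\mapsto\tilde u$, such that
\begin{equation}\label{act}
\sigma_W(u(a\otimes w))=\tilde u(a)w,\qquad uv=\tilde u(v')v''\quad\text{for }\rho_V(v)=v'\otimes v''.
\end{equation}
\end{propos}
\begin{proof}
Take $M=H\otimes W$. Bimodule maps $V\otimes H\to X\otimes M$ are the same as morphisms $V\otimes Y\to X\otimes Y\otimes W$ natural in $Y$. In particular $\ev_M$ gives a family $\theta_Y:TW\otimes Y\to Y\otimes W$. By Lemma~\ref{adj} there is a unique $\lambda_{TW,X}$ with
\[ (\id\otimes\theta_Y)(\lambda_{TW,X}\otimes\id)=\theta_{X\otimes Y}\quad\text{for all }Y. \]
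Uniqueness shows that it is natural, unital and multiplicative in $X$, so $TW\in\CZ$. Put $\sigma_W=\theta_K$, so that $\theta_X=(\id\otimes\sigma_W)\lambda_{TW,X}$.

Let $V\in\CZ$ and let $g:V\to W$ be $H$-linear. A morphism $\hat g:V\to TW$ of $\CZ$ with $\sigma_W\hat g=g$ must obey $\theta_Y(\hat g\otimes\id)=(\id\otimes g)\lambda_{V,Y}$. This equation has exactly one solution in $\CC$. The solution lies in $\CZ$, since $\lambda_{TW,X}(\hat g\otimes\id)$ and $(\id\otimes\hat g)\lambda_{V,X}$ both correspond to $(\id\otimes g)\lambda_{V,X\otimes Y}$. This proves the adjunction, and $g=\id$ gives $\rho_V$.

By adjunction, $u\mapsto\sigma_Wu$ identifies $E$ with the $K$-linear maps $H\otimes W\to W$ natural in $W$, and the inverse is composition with $\rho$. Such maps are exactly those of the form $a\otimes w\mapsto\tilde u(a)w$.
\end{proof}

\section{Double of a finite-by-enveloping quasi-Hopf algebra}

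Let $\fg$ be a Lie algebra of finite dimension $n$ over $k$, and $U=U\fg$. We call $H$ {\em finite-by-enveloping} if $H_0$ has a finite-dimensional quasi-Hopf subalgebra $F$ (with the same $\phi,\alpha,\beta$) and an algebra map $\pi:H_0\to U$ preserving $\Delta$ and $\epsilon$, such that
\begin{itemize}
\item[(i)] $\pi|_F=\epsilon$ and $(\pi\otimes\id)\Delta=(\pi\otimes\id)\Delta^{\rm op}$;
\item[(ii)] $H_0\cong U\otimes F$ as a $U$-comodule under $(\pi\otimes\id)\Delta$, with $a\in F$ going to $1\otimes a$.
\end{itemize}
Applying $\pi$ to any one leg of $\phi$ gives $1$, so the coaction in (ii) is coassociative. Every $H$ of finite rank is of this kind, with $\fg=0$. So is every $H$ with $H_0=U\fg$, with $F=k$, because the units of an enveloping algebra are scalars. The model for the mixed case is Lusztig's divided power algebra near a root of unity, with its small quantum group and quantum Frobenius map \cite{Lu}.

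Let $P$ be the set of $f\in H^*$ whose reduction factors through $\pi$ and kills $1$. The condition we shall meet is
\begin{equation}\label{cond}
(\id\otimes f\otimes g)\Alt\phi\equiv0\pmod{\hbar^2}\qquad\text{for all }f,g\in P.
\end{equation}
It holds if $\fg=0$ or $\phi=1$. For $F=k$ it says that $\Alt\phi\equiv0\pmod{\hbar^2}$, which is part of Drinfeld's definition of a quasi-Hopf QUE algebra. It fails for $\fg$ abelian with basis $x,y,z$ and $\phi=\exp(\hbar\,x\otimes y\otimes z)$.

Fix a basis $x_1,\dots,x_n$ of $\fg$. The ordered monomials $x^{(\nu)}=x^\nu/\nu!$ form a basis of $U$. Let $z_i\in U^*$ be the coordinate of $x_i$, and choose $f_i\in P$ lifting $z_i\pi$ with $f_i(1)=0$. Put
\[ \xi_i=L(f_i),\qquad \xi^\nu=\xi_1^{\nu_1}\cdots\xi_n^{\nu_n},\qquad \partial_i=(z_i\pi\otimes\id)\Delta:H_0\to H_0. \]
By (ii), $\partial_i$ lowers $\nu_i$ by one in $x^{(\nu)}\otimes a$, and the joint kernel of the $\partial_i$ is $F$.

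\begin{lemma}\label{modh}
For $V\in\CZ$, the $\xi_i$ are commuting and locally nilpotent on $V_0$. Their joint kernel is
\[ N(V)=\{v\in V_0:(\pi\otimes\id)\gamma(v)=1\otimes v\}. \]
It is stable under $E$, and is killed by $L(f)$ whenever the reduction of $f$ vanishes on $F$. On $(TH)_0=H_0\otimes H_0$ we have $\xi_i=\partial_i\otimes\id$.
\end{lemma}
\begin{proof}
Work modulo $\hbar$. In the last identity of (\ref{half}), apply $z_i\pi$ to the second or third factor and $f$ to the other. By (i) this gives $L(f)\xi_i=L(f\partial_i)=\xi_iL(f)$. Hence
\[ \gamma(\xi_iv)=(\partial_i\otimes\id)\gamma(v),\qquad (\pi\otimes\id)\gamma(v)=\sum_\nu x^{(\nu)}\otimes\xi^\nu v, \]
and the sum is finite. This proves the first two assertions and shows that $\gamma(N(V))\subset F\otimes V_0$, which is the assertion about $L(f)$.

The operator $L$ on $V_0\otimes U$ is right $U$-linear, so it fixes $N(V)\otimes U$ pointwise. By (\ref{half}) and (i) it commutes with $\Delta^\pi(h)=(\id\otimes\pi)\Delta(h)$. Since $hv\otimes1=\Delta^\pi(h_1)(v\otimes S\pi h_2)$, the space $N(V)$ is stable under $H$. It is also stable under the $L(f)$, hence under $E$ by (\ref{act}).

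For $a\in F$ we have $\Delta^\pi(a)=a\otimes1$, so $\xi_i$ commutes with $a$, and $\partial_i(ha)=\partial_i(h)a$. As $p\in F\otimes F$, it follows that $\rho_V\xi_i=(\partial_i\otimes\id)\rho_V$. Take $V=TH$ and apply $\id\otimes\sigma_H$, which is left inverse to $\rho_{TH}$.
\end{proof}

Let $I\subset E$ be the annihilator of all the $N(V)$. By Lemma~\ref{modh} it is a two-sided ideal. Choose a basis $a_1,\dots,a_m$ of $F$, and let $g_s\in H^*$ lift the coordinate of $1\otimes a_s$ in the resulting basis of $U\otimes F$. Put
\[ b_s=(g_s\otimes\id)\rho=L(g_s(\,\cdot\;p^2))\,p^1\in E. \]

\begin{lemma}\label{normal}
Every series $\sum_{s,\nu}h_{s\nu}b_s\xi^\nu$ with $h_{s\nu}\in H$ converges pointwise on each object of $\CZ$, and every $u\in E$ is the sum of exactly one such series. There are vectors $w_{s\nu}\in TH$, independent of $u$, with $h_{s\nu}=\sigma_H(uw_{s\nu})$. Moreover $u\in I$ if and only if all $h_{s0}\equiv0$.
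\end{lemma}
\begin{proof}
Each $\xi_i$ is locally nilpotent on every $V/\hbar^lV$, so $\xi^\nu v\to0$. Consider
\[ TH\to\widehat{\textstyle\bigoplus}_{s,\nu}H,\qquad w\mapsto\big(\sigma_H(b_s\xi^\nu w)\big)_{s,\nu}. \]
It is linear for right multiplication on the second factor of $TH=H\otimes H$. Modulo $\hbar$ it sends $a\otimes h$ to $(g_s(\partial^\nu a)h)$, so it is bijective. Let the $w_{s\nu}$ be the preimages of the standard basis. By (\ref{act}), $u\mapsto\sigma_Hu$ identifies $E$ with the right $H$-linear maps $TH\to H$, and these are freely determined by their values on the $w_{s\nu}$. As $\sigma_H$ is left $H$-linear, the series corresponds to the values $h_{s\nu}$.

The terms with $\nu\ne0$ kill each $N(V)$. Evaluating on $a_s\otimes1\in N(TH)$ and applying $\sigma_H$ gives the last assertion.
\end{proof}

\begin{lemma}\label{comm}
For $f,g\in P$,
\[ [L(g),L(f)]\equiv(\id\otimes f\otimes g)\Alt\phi\pmod{\hbar I}. \]
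\end{lemma}
\begin{proof}
Let $F^+=F\cap\ker\epsilon$. Write $\phi=1+\phi'+\hbar\psi$, where $\phi'$ is a finite sum of tensors whose legs reduce to elements of $F^+$. Substitute this in the last identity of (\ref{half}), evaluate on $v\otimes1\otimes1$ and apply $\id\otimes f\otimes g$.

In a term containing $\phi'$, both $f$ and $g$ are evaluated on elements that reduce to $\ker\pi$. Such terms lie in $\hbar^2E\subset\hbar I$, as does the term containing $\psi$ twice. In the remaining terms with $\psi$, only operators $L(f')$ occur for which the reduction of $f'$ factors through $\pi$. For these, $L(f')\equiv f'(1)\pmod I$ by Lemma~\ref{modh}. Writing $f*g=(f\otimes g)\Delta$, we obtain
\[ L(g)L(f)\equiv L(f*g)+(\id\otimes f\otimes g)(\phi_{123}+\phi_{231}-\phi_{213})\pmod{\hbar I}. \]
Now antisymmetrize in $f,g$. Since $U$ is cocommutative, $f*g-g*f=\hbar c$ with $c\in H^*$ and $c(1)=0$. It remains to show that the reduction of $c$ vanishes on $F^+$, for then $L(c)\in I$.

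Let $a,b\in H$ reduce to $F^+$. Write $\Delta a=a'+\hbar a''$, where $a'$ is a finite sum of tensors with legs reducing to $F$, and likewise $\Delta b$. Then $(f\otimes g)(a'b')\in\hbar^2K$. Since $\pi\otimes\pi$ kills the reductions of $a'$ and $b'$, we also have $(f\otimes g)(a'b''+a''b')\equiv0$. The same holds for $g\otimes f$, so $c(ab)\equiv0$.

Finally $(F^+)^2=F^+$, cf.\ \cite{EO}. Otherwise some algebra map $F\to k[s]/(s^2)$ lifting $\epsilon$ sends an element $a$ to $s$. Its $l$-th tensor power, composed with an iterated coproduct, sends $a$ to $s_1+\dots+s_l$ plus higher terms. In characteristic zero this is nilpotent of index exactly $l+1$, which is impossible for $l\ge\dim F$.
\end{proof}

\begin{propos}\label{powers}
Assume (\ref{cond}). Then $I^r$ consists of the series with $h_{s\nu}\in\hbar^{r-|\nu|}H$ for all $|\nu|<r$. The category $\CZ$ is isomorphic to the category of $E$-modules $V$ such that $I^rv\to0$ for every $v\in V$.
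\end{propos}
\begin{proof}
Let $E^{(r)}$ be the set of series described. It is closed under pointwise limits, since $h_{s\nu}=\sigma_H(uw_{s\nu})$. Grouping the monomials of degree at least $r$ by their last $r$ letters gives $E^{(r)}\subset I^r$. For $r=1$ it also gives $I=\hbar E+\sum_iE\xi_i$.

By Lemma~\ref{comm} and (\ref{cond}), reordering a word of length $l$ in the $\xi_i$ changes it by an element of $\hbar I^{l-1}$. As $I$ is two-sided, it follows that
\[ I^r=\hbar I^{r-1}+\sum_{|\mu|=r}E\xi^\mu. \]
By induction $\hbar I^{r-1}\subset E^{(r)}$. If $|\mu|=r$, each $hb_s\xi^\nu\xi^\mu$ differs from $hb_s\xi^{\nu+\mu}$ by an element of $\hbar I^{r-1}$, and so lies in $E^{(r)}$. By closedness $E\xi^\mu\subset E^{(r)}$. Thus $I^r=E^{(r)}$, and in particular $I^rv\to0$ in every object of $\CZ$.

Put $r_{s\nu}=\tau(\id\otimes\sigma_H)\gamma(w_{s\nu})\in H\otimes H$. The coefficients of $L(f)$ are then $(\id\otimes f)r_{s\nu}$. Let $V$ be an $E$-module with $I^rv\to0$ for all $v$. The series
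\begin{equation}\label{R}
R=\sum_{s,\nu}r_{s\nu}\,(b_s\xi^\nu\otimes1)
\end{equation}
converges pointwise on $V\otimes X$, and $(\id\otimes f)R(v\otimes1)=L(f)v$. When paired with functionals, the identities (\ref{half}) become relations among elements of $H$ and the $L(f)$, with $\hbar$-adically convergent sums. These relations hold in $E$, so $R$ makes $V$ an object of $\CZ$. The resulting action of $E$ agrees with the given one on $H$ and the $L(f)$. It therefore agrees on the $b_s$, and then on all series, because their tails lie in high powers of $I$. The two constructions are thus inverse, and they give the same morphisms.
\end{proof}

Call $V\in\CZ$ {\em quasiclassical} if $N(V)=V_0$, or equivalently $IV\subset\hbar V$. This says that modulo $\hbar$ the half-braiding of $V$ with any $\fg$-module is the flip.

\begin{theorem}\label{main}
For a finite-by-enveloping quasi-Hopf algebra $H$ the following are equivalent:
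\begin{itemize}
\item[(a)] the congruence (\ref{cond}) holds;
\item[(b)] $H$ has a quantum double, and $H\to D(H)$ is injective modulo $\hbar$;
\item[(c)] $H$ has an $R$-extension $H\to A$ that is injective modulo $\hbar$.
\end{itemize}
In this case $D(H)$ is a quasitriangular quasi-Hopf algebra with $H$ as a quasi-Hopf subalgebra. Its modules form the full braided subcategory of quasiclassical objects of $\CZ$. It contains $E\cong\Hom_K(H,H)$, and with $\eta_i=\xi_i/\hbar$ the elements $b_s\eta^\nu$ form a topological basis over $H$. Thus
\[ D(H)\cong H\otimes\big(F^*\otimes S(\fg^*)\big)[[\hbar]] \]
as a left $H$-module.
\end{theorem}
\begin{proof}
Assume (a) in the first three steps.

{\em The algebra.} By Proposition~\ref{powers}, the subring $\bigcup_r\hbar^{-r}I^r$ of $E[\hbar^{-1}]$ consists of the series $\sum h_{s\nu}b_s\eta^\nu$ such that, for some $r$, all $h_{s\nu}$ lie in $H\cap\hbar^{|\nu|-r}H$. This is a dense submodule of $\widehat\bigoplus_{s,\nu}Hb_s\eta^\nu$ with torsion-free quotient. Its $\hbar$-adic completion $D$ therefore has the stated basis, and $H_0\to D_0$ is injective. A $D$-module is the same as an $E$-module with $IV\subset\hbar V$. By Proposition~\ref{powers} this is the same as a quasiclassical object.

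{\em The coproduct.} By (\ref{tens}), quasiclassical objects form a monoidal subcategory. So $D\otimes D$ and $K$ are $D$-modules, and we put $\Delta(d)=d\cdot(1\otimes1)$ and $\epsilon(d)=d\cdot1$. By naturality $D$ acts on every tensor product through $\Delta$. Since $\Phi$ is a morphism of $\CZ$, these maps and $\phi$ make $D$ a quasi-bialgebra containing $H$. As $\xi^\nu=\hbar^{|\nu|}\eta^\nu$, the series (\ref{R}) converges in $D\otimes H$. It implements the half-braidings, so it is invertible and is a quasitriangular structure.

{\em The antipode.} Let $V=D$ be the regular module. Give $V^*$ the $H$-action $(hy)(v)=y(S(h)v)$, and put $\ev(y\otimes v)=y(\alpha v)$. Since $R^{-1}\in D\otimes H$, the morphism
\[ G=(\ev\otimes\id)(\id\otimes\lambda_{V,X}^{-1}):V^*\otimes X\otimes V\to X \]
has the form $y\otimes x\otimes v\mapsto y(\Xi^1v)\Xi^2x$ for a fixed $\Xi\in D\otimes H$. It may thus be read as a bimodule map $(V^*\otimes X)\otimes H\to X\otimes\Hom_K(V,K)$, where $\Hom_K(V,K)$ has trivial left action. Lemma~\ref{adj} gives a unique morphism $\lambda_{V^*,X}$ with $(\id\otimes\ev)(\lambda_{V^*,X}\otimes\id)=G$. By uniqueness it is natural, unital and multiplicative in $X$. So $V^*\in\CZ$, and $\ev$ is a morphism of $\CZ$ by construction.

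The formulae of Lemma~\ref{adj} give $\lambda_{V^*,X}(y\otimes x)=\Theta^2x\otimes y(\Theta^1\,\cdot\,)$ for a fixed $\Theta\in D\otimes H$. Its second leg is a product of legs of $\phi^{\pm1}$, of their coproducts, and of the second leg of $R^{-1}$. Modulo $\hbar$, $\pi$ acts on each of these as $\epsilon$. Hence $V^*$ is quasiclassical, and so is a $D$-module.

Consider the $d\in D$ which act on $V^*$ as the transpose of left multiplication by some $S(d)\in D$. They form a closed subalgebra containing $H$ and the $L(f)$, and containing $d$ whenever it contains $\hbar d$. It is therefore all of $D$. We obtain an antihomomorphism $S$ extending that of $H$. The $D$-linearity of $\ev$ says that $S(d_1)\alpha d_2=\epsilon(d)\alpha$.

This identity and quasi-coassociativity show that
\[ \mu:D_\ad\otimes V\to V,\qquad y\otimes v\mapsto\phi^1yS(\phi^2)\alpha\phi^3v \]
is $D$-linear, and so is a morphism of $\CZ$. The map $b:K\to D_\ad$, $1\mapsto\beta$, is $H$-linear, and $\mu(b\otimes\id)=\id$. Therefore
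\[ (\id\otimes\mu)(\lambda_{D_\ad,X}\otimes\id)(b\otimes\lambda_{V,X})=\lambda_{V,X}. \]
Cancel $\lambda_{V,X}$, restrict to $H\subset V$ and use Lemma~\ref{adj} with $M=D$. This gives $\lambda_{D_\ad,X}(b\otimes\id)=\id\otimes b$. So $b$ is $D$-linear, that is, $d_1\beta S(d_2)=\epsilon(d)\beta$. The other two antipode axioms already hold in $H$. Over a field the antipode of a quasitriangular quasi-Hopf algebra is automatically bijective \cite{BN}, so $S$ is bijective modulo $\hbar$ and hence bijective.

{\em Universality and necessity.} Let $(A,j,R')$ be any $R$-extension, and let $r\in A_0\otimes U$ be the image of $R'$ under $\id\otimes\pi$. By (\ref{tens}), $(\Delta\otimes\id)r=r_{13}r_{23}$. So the second legs of $r$ span a finite-dimensional subspace of $U$ closed under multiplication. The only algebraic elements of $U$ are scalars, so $r=1\otimes1$. Thus every $A$-module is quasiclassical.

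Under (a), we obtain a strict monoidal functor ${}_A\CM\to{}_D\CM$. It comes from the morphism of $R$-extensions $D\to A$, $d\mapsto d\cdot1$. Such a morphism is prescribed on $H$ and the $L(f)$, hence on the $\eta_i$, and so is unique. This proves (b), and (b) trivially implies (c). Finally, $IA\subset\hbar A$ and Lemma~\ref{comm} show that $j((\id\otimes f\otimes g)\Alt\phi)\in\hbar^2A$ for $f,g\in P$. So (c) implies (a).
\end{proof}

If $\fg=0$, every object is quasiclassical, $D(H)=E\cong H\otimes H^*$, and the characteristic plays no role. Taking $H=H_0[[\hbar]]$ and reducing modulo $\hbar$ gives \cite[Corollary 3.1]{Ma}. If $\fg\ne0$ then $TH$ is not quasiclassical, so by the last step no $R$-extension has all of $\CZ$ as its modules. The whole centre is recovered from the subalgebra $E\subset D(H)$ by Proposition~\ref{powers}.

\section{Doubles of quantized enveloping algebras}

A {\em QUE algebra of dimension $n$} will mean a quasi-Hopf algebra over $K$ with $H_0=U\fg$, $\dim\fg=n<\infty$, and $\Alt\phi\equiv0\pmod{\hbar^2}$. We use the following results of Drinfeld \cite{Dr2,Dr3}.

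Any quasi-bialgebra over $K$ with $H_0=U\fg$ has an antipode. A QUE algebra can be twisted so that $\phi\equiv1\pmod{\hbar^2}$. The reductions $\delta$ of $(\Delta-\Delta^{\rm op})/\hbar$ and $\varphi$ of $\Alt\phi/\hbar^2$ then make $\fg$ a Lie quasi-bialgebra. In the quasitriangular case $(R_{21}R-1)/\hbar$ reduces to an invariant element of $S^2\fg$, unchanged by twisting. We say that the algebra is {\em factorizable} if this element is nondegenerate.

Fix a Drinfeld associator $\phi_{\rm Dr}$ over $k$. For a Lie algebra $\fd$, free of finite rank over $K$, and an invariant $t\in S^2\fd$, let $A(\fd,t)$ be the completed enveloping algebra with its usual coproduct and
\[ \phi=\phi_{\rm Dr}(\hbar t_{12},\hbar t_{23}),\qquad R=e^{\hbar t/2}. \]
This is a quasitriangular QUE algebra, and every quasitriangular QUE algebra is twist equivalent to one of these.

\begin{propos}\label{limit}
If $H$ is a QUE algebra of dimension $n$, then $D(H)$ is a factorizable QUE algebra of dimension $2n$, whose Lie algebra is the classical double of $(\fg,\delta,\varphi)$. Any factorizable QUE algebra $A$ of dimension $2n$ which contains $H$ as a sub-quasi-bialgebra and has $R\in A\otimes H$ is isomorphic to $D(H)$.
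\end{propos}
\begin{proof}
We may assume $\phi\equiv1\pmod{\hbar^2}$. With $g_1=\epsilon$, the element $b_1$ is an invertible scalar, so the monomials $x^\mu\eta^\nu$ form a basis of $D(H)_0$. We have $R\equiv1$; let $r$ be the reduction of $(R-1)/\hbar$. By (\ref{half}) and (\ref{tens}) both legs of $r$ are primitive. Since $(\id\otimes f_i)R=\hbar\eta_i$, we get $r=\sum\eta_i\otimes x_i$ with $\eta_i$ primitive. Hence $D(H)_0$ is the enveloping algebra of the span of the $x_i$ and $\eta_i$, and $r+r_{21}$ is nondegenerate. The first identity of (\ref{half}) and the quasi-Yang--Baxter equation give
\[ [x\otimes1+1\otimes x,r]=\delta(x),\qquad [r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=-\varphi. \]
These determine $[x,\eta_i]$ and $[\eta_i,\eta_j]$. They are the relations of the classical double \cite{Dr2}, with $-\eta_i$ as the dual basis.

The canonical map $D(H)\to A$ preserves $R$. Modulo $\hbar$ it comes from a map of Lie algebras of equal dimension which takes one nondegenerate tensor to the other. So it is bijective.
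\end{proof}

To find such subalgebras $H$ we follow the idea of \cite{SS}, using an obstruction argument in place of their deformation of projections. Let $A$ be a QUE algebra with $A_0=U\fa$, and let $\fh\subset\fa$ be a subalgebra. Let $Q$ be a coalgebra in ${}_A\CM$ with $Q_0=U\fa/(U\fa)\fh$, and let $o\in Q_0$ be the class of $1$.

Let $\CK_Q$ be the category of cofree $Q$-comodules. Its objects are the $A$-modules, a morphism from $X$ to $Y$ is an $A$-linear map $Q\otimes X\to Y$, and the composite of $f$ and $g$ is $g(\id\otimes f)(\Delta_Q\otimes\id)$. It contains ${}_A\CM$ through $f\mapsto\epsilon_Q\otimes f$. A {\em fibre functor} will mean an extension $\omega$ of the forgetful functor of ${}_A\CM$ to $\CK_Q$ such that $\omega(f)x\equiv f(o\otimes x)$.

\begin{lemma}\label{fibre}
Fibre functors exist, and any two are isomorphic by an element $u\equiv1$ of $A$. The endomorphisms of a fibre functor form a closed subalgebra $H\subset A$ with $H\cap\hbar A=\hbar H$ and $H_0=U\fh$.
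\end{lemma}
\begin{proof}
Every morphism $f$ is the tautological morphism from $X$ to $Q\otimes X$ followed by the module map $f$. By naturality, $\omega(f)x=f(e^1\otimes e^2x)$ for some $e\equiv o\otimes1$ in $Q\otimes A$. This formula defines a fibre functor exactly when the $A$-linear map $\zeta:A\to Q\otimes A$ with $\zeta(1)=e$ is a coaction. Coassociativity suffices, since it makes $(\epsilon_Q\otimes\id)\zeta$ an idempotent congruent to the identity.

Consider the cobar complex $Q_0^{\otimes l}\otimes U\fa$ of the coaction $\zeta_0(a)=a_1o\otimes a_2$, with
\[ dc=o\otimes c+\sum_{i=1}^l(-1)^i\Delta_ic+(-1)^{l+1}(\id\otimes\zeta_0)c, \]
where $\Delta_i$ is the coproduct of the $i$-th factor. By the Poincar\'e--Birkhoff--Witt theorem, $U\fa\cong Q_0\otimes U\fh$ is a cofree comodule. So the cohomology is $U\fh$ in degree $0$ and vanishes in positive degrees.

Suppose that $(\id\otimes\zeta)\zeta-(\Delta_Q\otimes\id)\zeta=\hbar^l\Gamma$ with $l\ge1$. Coassociativity of $Q$ gives
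\[ (\id\otimes\Gamma)\zeta-(\Delta_Q\otimes\id\otimes\id)\Gamma+(\id\otimes\Delta_Q\otimes\id)\Gamma-(\id\otimes\id\otimes\zeta)\Gamma=0. \]
So $\Gamma(1)$ reduces to a $2$-cocycle. Replacing $e$ by $e+\hbar^ly$ adds $dy$ to it, so it can be removed. By induction a fibre functor exists.

A natural transformation $\omega\to\omega'$ is an $a\in A$ with $\zeta r_a=(\id\otimes r_a)\zeta'$, where $r_a$ is right multiplication. If the difference of the two sides is $\hbar^l\Gamma$, then
\[ (\id\otimes\Gamma)\zeta'-(\Delta_Q\otimes\id)\Gamma+(\id\otimes\zeta)\Gamma=0. \]
So $\Gamma(1)$ reduces to a $1$-cocycle, and replacing $a$ by $a+\hbar^ly$ subtracts $dy$. The reductions of the natural transformations are therefore exactly the $0$-cocycles $U\fh$. This proves the remaining claims, since $H$ is the kernel of a $K$-linear map.
\end{proof}

The lemma applies also to functors of several variables. Indeed, a functor on $\CK_Q\times\CK_{Q'}$ extending $(X,Y)\mapsto X\otimes Y$, with the corresponding congruence, is described by an element $e$ for the $A\otimes A$-module coalgebra $Q\otimes Q'$. In particular the endomorphism algebra of $\omega^{\otimes l}$ is $H^{\otimes l}$, because it contains $H^{\otimes l}$ and has the same reduction. Likewise that of $X\otimes\omega Y$ on ${}_A\CM\times\CK_Q$ is $A\otimes H$.

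When $t$ is nondegenerate modulo $\hbar$, a {\em Lagrangian subalgebra} of $\fd$ is a subalgebra $\fl$ equal to its orthogonal complement for the form $t^{-1}$. Equivalently, it is a direct summand of half the rank with $t\in\fl\otimes\fd+\fd\otimes\fl$.

\begin{theorem}\label{lagr}
The algebra $A=A(\fd,t)$ is twist equivalent to the double of a QUE algebra if and only if $t$ is nondegenerate modulo $\hbar$ and $\fd$ has a Lagrangian subalgebra. For each Lagrangian subalgebra $\fl$ there are a twist $J$ and a QUE algebra $H\subset A^J$ with $H_0=U\fl_0$ and $D(H)\cong A^J$.
\end{theorem}
\begin{proof}
Given $\fl$, let $Q=A/A\fl$ with its usual coproduct. The tensor $t$ kills the square of the class of $1$. So $Q$ is a coalgebra in ${}_A\CM$ and $\Psi\Delta_Q=\Delta_Q$, where $\Psi$ is the braiding. As for free modules over a commutative algebra, this makes $\CK_Q$ monoidal. It has the constraints of ${}_A\CM$, and the tensor product of $f:Q\otimes X\to X'$ and $g:Q\otimes Y\to Y'$ is
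\[ (f\otimes g)(\id\otimes\Psi_{X,Q}^{-1}\otimes\id)(\Delta_Q\otimes\id\otimes\id). \]
Moreover $\Psi_{X,Y}$ is natural for $X\in{}_A\CM$ and $Y\in\CK_Q$, because
\[ \Psi_{X,Y'}(\id\otimes g)(\Psi_{X,Q}^{-1}\otimes\id)=(g\otimes\id)(\id\otimes\Psi_{X,Y}). \]

Choose a fibre functor $\omega$, with endomorphism algebra $H$. Lemma~\ref{fibre} in two variables gives a natural isomorphism $J:\omega(X\otimes Y)\to\omega X\otimes\omega Y$, with $J\equiv1$ in $A\otimes A$. The elements $a=(\id\otimes\epsilon)J$ and $b=(\epsilon\otimes\id)J$ are automorphisms of $\omega$, so we can replace $J$ by the counital element $\epsilon(a)(a^{-1}\otimes b^{-1})J$.

For $h\in H$, the element $J\Delta(h)J^{-1}$ is an endomorphism of $\omega^{\otimes2}$, and so lies in $H\otimes H$. In the same way the associator of $A^J$ lies in $H^{\otimes3}$ and its $R$-matrix lies in $A\otimes H$. Thus $H$ is a sub-quasi-bialgebra of $A^J$ with $H_0=U\fl_0$. It has an antipode, and it obeys (\ref{cond}) by Theorem~\ref{main}. Proposition~\ref{limit} gives $D(H)\cong A^J$.

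Conversely, let $A$ be twist equivalent to $D=D(H)$, with $H$ of dimension $n$. Then $t$ is nondegenerate and $\fd$ has rank $2n$. Reducing modulo $\hbar$ shows that $D=\widehat\bigoplus_\nu\eta^\nu H$. So $Q=D\otimes_HK$ is topologically free, and $Q_0$ is the symmetric coalgebra on $n$ generators. The coproduct of $D$ makes $Q$ a coalgebra in ${}_D\CM$ with $\Psi\Delta_Q=\Delta_Q$, since $\phi\in H^{\otimes3}$ and $R\in D\otimes H$. Transport $Q$ to ${}_A\CM$.

There $\Psi^2=e^{\hbar t}$, so $t\Delta_Q=0$ and $\tau\Delta_Q=\Delta_Q$. Put $u=(\Delta_Q\otimes\id)\Delta_Q$. Then $t_{12}u=0$, and $t_{23}\phi u=0$ because $\phi u=(\id\otimes\Delta_Q)\Delta_Q$. Write $\phi=1+\hbar y't_{12}+\hbar yt_{23}$. We find $(1+\hbar t_{23}y)t_{23}u=0$, so $t_{23}u=0$ and $\phi u=u$. Thus $Q$ is an ordinary cocommutative coalgebra, on which $\fd$ acts by coderivations.

The grouplike element of $Q_0$ lifts to a grouplike $w\in Q$. Indeed, the obstruction at each order is a symmetric $2$-cocycle in the cobar complex of a symmetric coalgebra, and such cocycles are coboundaries \cite{Dr2}. Let $\fl$ be the subalgebra $\{x\in\fd:xw=0\}$. The image $\fd w$ lies in the module of $w$-primitive elements of $Q$. The reduction of this module embeds in the $n$-dimensional space of primitives of $Q_0$, onto which $\fd_0$ maps. So $\fd/\fl$ is free of rank $n$ and embeds in $Q$ as a direct summand. Now $t(w\otimes w)=0$ says that $\fl$ is Lagrangian.
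\end{proof}

In particular, every finite-dimensional Manin pair over $k$ has a quantization whose double is, up to twisting, Drinfeld's quantization of the ambient Lie algebra. Over an algebraically closed field the criterion simplifies.

\begin{theorem}\label{image}
Let $k$ be algebraically closed. A quasitriangular QUE algebra is twist equivalent to the double of a QUE algebra if and only if it is factorizable and of even dimension.
\end{theorem}
\begin{proof}
Necessity is Proposition~\ref{limit}. For sufficiency we may take the algebra to be $A(\fd,t)$, and must find a Lagrangian subalgebra of $\fd$. It is enough to find one over ${\mathbb F}=k((\hbar))$ and intersect it with $\fd$. Every unit of $K$ is a square, so the form is hyperbolic. We show by induction on dimension that any Lie algebra $\fe$ over $\mathbb F$ with a hyperbolic invariant form has a Lagrangian subalgebra.

The first step is the standard reduction of quadratic Lie algebras, cf.\ \cite{MR}. If $\fe$ has a nonzero isotropic ideal $\fj$, then $\fj^\perp/\fj$ is hyperbolic by Witt cancellation, and we take the preimage of a Lagrangian subalgebra. Otherwise $\fj\cap\fj^\perp=0$ for every ideal $\fj$, so $\fe$ is reductive. If it is abelian, any Lagrangian subspace will do.

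Suppose that it is not. The field $\mathbb F$ has cohomological dimension $1$, so every semisimple Lie algebra over it is quasi-split by Steinberg's theorem \cite[II.3 and III.2]{Se}. Hence some nonzero inner derivation of $\fe$ is diagonalizable with integer eigenvalues. Write $\fe=\fe^-\oplus\fe^0\oplus\fe^+$ according to their signs. The $\fe^\pm$ are isotropic, dually paired and orthogonal to $\fe^0$. So $\fe^0$ is hyperbolic and of smaller dimension. If $\fl'$ is a Lagrangian subalgebra of $\fe^0$, then $\fl'\oplus\fe^+$ is one of $\fe$.
\end{proof}

A definite form over $\mathbb R$ shows that some hypothesis on $k$ is needed. The quasi-Hopf double is needed too. Let $\dim V=18$ and $\varphi\in\Lambda^3V$, and give $V^*\oplus V$ its canonical form and the bracket with $V$ central and $[a,b]=\varphi(a,b,\cdot)$ for $a,b\in V^*$. If the associated algebra $A(\fd,t)$ were a twist of the double of a Hopf QUE algebra, then $V^*\oplus V$ would be the sum of two Lagrangian subalgebras. One of them would project onto a subspace of $V^*$ of dimension at least $9$ on which $\varphi$ vanishes. For generic $\varphi$ there is no such subspace, since $\binom93=84$ exceeds the dimension $81$ of the Grassmannian.

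We finish with the example proposed in \cite{Ma}. The finite-dimensional analogue of the following statement is in \cite{BT}.

\begin{corol}
Let $H$ be a factorizable QUE algebra, and let $\bar H$ be $H$ with the quasitriangular structure $R_{21}^{-1}$. Then $D(H)$ is a twist of $H\otimes\bar H$, with $H$ embedded by $\Delta$.
\end{corol}
\begin{proof}
Send a pair of modules $(X,Y)$ to $X\otimes Y\in\CZ$, where $X$ has half-braiding $\Psi_{X,-}$ and $Y$ has $\Psi_{-,Y}^{-1}$. The two braidings in $\CZ$ between objects of these two kinds are mutually inverse, so crossing the middle factors makes this a braided monoidal functor. Its monoidal structure is the action of a twist $J$ of $H\otimes\bar H$, and its half-braidings are the action of an element of $(H\otimes\bar H)\otimes H$. Both are built from $\phi$ and $R$. Hence $(H\otimes\bar H)^J$ contains $\Delta(H)$ as in Proposition~\ref{limit}.
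\end{proof}

For $\fg$ complex semisimple, the double of $(U\fg[[\hbar]],\phi_{KZ})$ is therefore built on the algebra $U(\fg\oplus\fg)[[\hbar]]$. By Drinfeld's equivalence with the Drinfeld--Jimbo algebra \cite{Dr2}, it is a twist of $U_q(\fg)\otimes U_q(\fg)$ with opposite braidings on the two factors. For $\fg=sl_2$ this is the complexified $q$-Lorentz algebra, as anticipated in \cite{Ma}.

Two questions remain. We have not determined which quasi-Hopf algebras outside the finite-by-enveloping class have doubles. Nor have we treated infinite-dimensional $\fg$, where the canonical element of the classical double has infinite rank and further completions would be required.

\begin{thebibliography}{99}

\bibitem{Dr1} V.G. Drinfeld. Quantum groups. In {\em Proceedings of the ICM (Berkeley, 1986)}, pages 798--820. AMS, 1987.

\bibitem{Ma} S. Majid. Quantum double for quasi-Hopf algebras. {\em Lett. Math. Phys.}, 45:1--9, 1998.

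\bibitem{HN} F. Hausser and F. Nill. Doubles of quasi-quantum groups. {\em Commun. Math. Phys.}, 199:547--589, 1999.

\bibitem{Sch} P. Schauenburg. Hopf modules and the double of a quasi-Hopf algebra. {\em Trans. Amer. Math. Soc.}, 354:3349--3378, 2002.

\bibitem{BCT} D. Bulacu, S. Caenepeel and B. Torrecillas. Doi-Hopf modules and Yetter-Drinfeld modules for quasi-Hopf algebras. {\em Comm. Algebra}, 34:3413--3449, 2006.

\bibitem{Ga} F. Gavarini. The quantum duality principle. {\em Ann. Inst. Fourier}, 52:809--834, 2002.

\bibitem{EK} P. Etingof and D. Kazhdan. Quantization of Lie bialgebras, I. {\em Selecta Math.}, 2:1--41, 1996.

\bibitem{EG} B. Enriquez and N. Geer. Compatibility of quantization functors of Lie bialgebras with duality and doubling operations. {\em Selecta Math.}, 15:1--59, 2009.

\bibitem{EH} B. Enriquez and G. Halbout. Quantization of quasi-Lie bialgebras. {\em J. Amer. Math. Soc.}, 23:611--653, 2010.

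\bibitem{SS} \v S. Sak\'alo\v s and P. \v Severa. On quantization of quasi-Lie bialgebras. {\em Selecta Math.}, 21:649--725, 2015.

\bibitem{Dr2} V.G. Drinfeld. Quasi-Hopf algebras. {\em Leningrad Math. J.}, 1:1419--1457, 1990.

\bibitem{BCP} D. Bulacu, S. Caenepeel and F. Panaite. Yetter-Drinfeld categories for quasi-Hopf algebras. {\em Comm. Algebra}, 34:1--35, 2006.

\bibitem{DS} B. Day and R. Street. Centres of monoidal categories of functors. {\em Contemp. Math.}, 431:187--202, 2007.

\bibitem{BV} A. Brugui\`eres and A. Virelizier. Quantum double of Hopf monads and categorical centers. {\em Trans. Amer. Math. Soc.}, 364:1225--1279, 2012.

\bibitem{Lu} G. Lusztig. Quantum groups at roots of 1. {\em Geom. Dedicata}, 35:89--113, 1990.

\bibitem{EO} P. Etingof and V. Ostrik. Finite tensor categories. {\em Moscow Math. J.}, 4:627--654, 2004.

\bibitem{BN} D. Bulacu and E. Nauwelaerts. Quasitriangular and ribbon quasi-Hopf algebras. {\em Comm. Algebra}, 31:657--672, 2003.

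\bibitem{Dr3} V.G. Drinfeld. On quasitriangular quasi-Hopf algebras and a group closely connected with ${\rm Gal}(\bar{\mathbb Q}/{\mathbb Q})$. {\em Leningrad Math. J.}, 2:829--860, 1991.

\bibitem{MR} A. Medina and P. Revoy. Alg\`ebres de Lie et produit scalaire invariant. {\em Ann. Sci. \'Ecole Norm. Sup.}, 18:553--561, 1985.

\bibitem{Se} J.-P. Serre. {\em Galois Cohomology}. Springer, 1997.

\bibitem{BT} D. Bulacu and B. Torrecillas. Factorizable quasi-Hopf algebras---applications. {\em J. Pure Appl. Algebra}, 194:39--84, 2004.

\end{thebibliography}

\end{document}
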